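\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmALPH}{Theorem}
\renewcommand{\thethmALPH}{\Alph{thmALPH}}
\newtheorem{corALPH}[thmALPH]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\MM}{\mathbb M}
\newcommand{\dd}{\mathrm d}
\newcommand{\dist}{\mathbf d}
\newcommand{\Bsf}{\mathsf B}
\newcommand{\Rsf}{\mathsf R}
\newcommand{\Lsf}{\mathsf L}
\newcommand{\Esf}{\mathsf E}
\newcommand{\Dsf}{\mathsf D}
\newcommand{\II}{\mathrm{I\!I}}
\DeclareMathOperator{\sn}{sn}
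\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\ninj}{ninj}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\arcosh}{arcosh}

\title[The normal injectivity radius of a submanifold]{Optimal lower bounds on the normal injectivity radius of submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the best possible pointwise lower bound on the normal injectivity radius of an embedded submanifold, given the radius of a normal ball and bounds on the sectional curvature and the second fundamental form in that ball. The results hold in every codimension and comprise:
\begin{itemize}
\item a Klingenberg lemma for submanifolds, both for an upper and for a two-sided curvature bound,
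\item a local ball rolling theorem up to the full comparison radius,
\item examples showing that both estimates are optimal for all values of the parameters.
\end{itemize}
This improves the estimate of Boldt, G\"uneysu and Pigola for hypersurfaces by a factor of at least three. Their topological hypothesis is replaced by a length which is also an upper bound on the normal injectivity radius.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The normal injectivity radius measures how far Fermi coordinates about a submanifold extend. For a compact submanifold, the radius of the largest embedded tube is the minimum of the focal radius and half the length of a shortest geodesic that is perpendicular to the submanifold at both ends; see \cite[Section~2]{Bh}, and \cite[Theorem~3.4]{Aam} for Euclidean space. This description is global, whereas on noncompact or incomplete manifolds one needs estimates that only involve the geometry near one point. The purpose of this paper is to find the optimal such estimate.

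Let $\Sigma^m$, $1\le m<n$, be an embedded submanifold of a Riemannian manifold $(M^n,g)$, which need not be complete. Following Boldt, G\"uneysu and Pigola \cite{BGP}, for $x\in\Sigma$ we put
\[
U_\delta(x)=\{(y,v)\in N\Sigma\mid \dist(x,y)<\delta,\ |v|<\delta\}
\]
and let $\ninj^\Sigma(x)$ be the supremum of all $\delta$ such that $\exp$ is defined on $U_\delta(x)$ and maps it diffeomorphically onto its image. Let $\Rsf^c_\lambda\in(0,\infty]$ be the radius of a sphere with principal curvature $\lambda$ in the model space $\MM^n(c)$. For a hypersurface, \cite{BGP} calls $\Bsf_s(x)$ a \emph{regular slice ball} if, for each $t\le s$, the set $\Sigma\cap\Bsf_t(x)$ is connected, two-sided and divides $\Bsf_t(x)$ into exactly two components. The main result there is as follows, with $\conv(x)\le\inj(x)$ the convexity radius.

\begin{theorem*}[{\cite[Theorem~A]{BGP}}]
If $\Bsf_s(x)$ is a precompact regular slice ball for a hypersurface $\Sigma$, and $|\sec|\le c$ and $|\II|\le\lambda$ in this ball, then
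\begin{equation}\label{eq:BGP}
\ninj^\Sigma(x)\ge\tfrac16\min\{s,\conv(x),\tfrac65\Rsf^c_\lambda\}.
\end{equation}
\end{theorem*}

To our knowledge this is the best general estimate so far. For graphs in a product $N\times\R$, Reznikov \cite[Theorem~1.2]{Re} has recently bounded the radii of tangent balls from below without a slice condition, up to a dimensional constant.

The slice condition keeps other parts of $\Sigma$ away from $x$. We use instead the counterpart of the shortest loop in Klingenberg's lemma: let $\ell(x)\in(0,\infty]$ be \emph{the infimum of the lengths of nonconstant geodesics that start at $x$ and end on $\Sigma$ perpendicularly}. Reversing such a geodesic, we find a nonzero normal vector with the same image under $\exp$ as $0_x$. Hence one always has
\begin{equation}\label{eq:upper}
\ninj^\Sigma(x)\le\ell(x).
\end{equation}

We also need an elementary comparison function. Let $\sn_c$ be the generalised sine, $\cs_c=\sn_c'$ and $\md_c(t)=2\sn_c^2(t/2)$. For $0\le\delta<2\Rsf^c_\lambda$, let $\Lsf(\delta)$ be the least nonnegative solution of
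\begin{equation}\label{eq:L}
\md_{c+\lambda^2}(\Lsf(\delta))=\md_c(\delta).
\end{equation}
This is the length of an arc of curvature $\lambda$ in $\MM^2(c)$ over a chord of length $\delta$. For $c\ge0$ and $0<\delta<\Rsf^c_\lambda$, define $\Esf(\delta)>0$ by
\begin{equation}\label{eq:E}
\md_{-c}(\Esf(\delta))=\md_{-c}(\delta)+\big(\cs_{-c}(\delta)+\lambda\sn_{-c}(\delta)\big)\md_{\lambda^2-c}(\Lsf(\delta)).
\end{equation}
Geometrically, one draws an arc of curvature $\lambda$ and length $\Lsf(\delta)$ in $\MM^2(-c)$ and erects an outward normal of length $\delta$ at one end. Then $\Esf(\delta)$ is the distance from its tip to the other end. Finally, set
\[
\Dsf^c_\lambda(r)=\sup\{\delta\in(0,\Rsf^c_\lambda)\mid\Esf(\delta)\le r\}.
\]
We will see that $\Dsf^c_\lambda(r)\ge\min\{r/2,\Rsf^c_\lambda\}$. For example, $\Dsf^0_\lambda(r)$ is the minimum of $1/\lambda$ and the positive root of $\lambda\delta^3+2\delta^2=r^2$, and $\Dsf^1_0(r)=\min\{\pi/2,\arcosh\sqrt{\cosh r}\}$.

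\begin{thmALPH}[Klingenberg's lemma for submanifolds]\label{thm:A}
Let $\Sigma\subseteq M$ be an embedded submanifold and $x\in\Sigma$. Let $r>0$ and $\lambda\ge0$ be real numbers such that
\begin{itemize}
\item $r\le\inj(x)$,
\item $\Sigma\cap\Bsf_r(x)$ is closed in $\Bsf_r(x)$,
\item $|\II|\le\lambda$ on $\Sigma\cap\Bsf_r(x)$.
\end{itemize}
\begin{enumerate}[\rm(i)]
\item If $\sec\le c$ on $\Bsf_r(x)$ for some $c\in\R$, then
\[
\ninj^\Sigma(x)\ge\min\{\ell(x),\,r/2,\,\Rsf^c_\lambda\}.
\]
\item If $|\sec|\le c$ on $\Bsf_r(x)$, then
\[
\ninj^\Sigma(x)\ge\min\{\ell(x),\,\Dsf^c_\lambda(r)\}.
\]
\end{enumerate}
If $\Sigma\cap\Bsf_t(x)$ is connected for all $t\le r$, then $\ell(x)$ can be omitted from both minima.
\end{thmALPH}

By \eqref{eq:upper}, we get the exact value $\ninj^\Sigma(x)=\ell(x)$ whenever $\ell(x)$ is the smallest term. In the setting of \cite{BGP} we obtain at least three times the bound \eqref{eq:BGP}:

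\begin{corALPH}\label{cor:B}
Under the hypotheses of \eqref{eq:BGP},
\[
\ninj^\Sigma(x)\ge\Dsf^c_\lambda\big(\min\{s,\inj(x)\}\big)\ge\tfrac12\min\{s,\inj(x),2\Rsf^c_\lambda\}.
\]
\end{corALPH}

Neither part of Theorem~\ref{thm:A} can be improved, for any value of the parameters.

\begin{thmALPH}[Optimality]\label{thm:C}
Fix $m,n,r,c,\lambda$. Consider all $(M^n,g,\Sigma^m,x)$ such that $M$ is complete and $\Sigma\cap\Bsf_t(x)$ is connected for all $t\le r$. The infimum of $\ninj^\Sigma(x)$ over those satisfying the hypotheses of Theorem~\ref{thm:A}\,{\rm(i)} is $\min\{r/2,\Rsf^c_\lambda\}$. The infimum over those satisfying the hypotheses of Theorem~\ref{thm:A}\,{\rm(ii)} is $\Dsf^c_\lambda(r)$.
\end{thmALPH}

For $m=n-1$ the balls in Theorem~\ref{thm:C} are regular slice balls, since a connected, relatively closed hypersurface in a simply connected manifold is two-sided and separates it. The extremal geometry for (ii) is in general not a space form. It has curvature $c$ on the inner side of $\Sigma$ and curvature $-c$ on the outer side.

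As in \cite{BGP}, the injectivity of $\exp$ comes from a rolling theorem, which we state here in metric form.

\begin{thmALPH}[Local ball rolling theorem]\label{thm:D}
In the setting of Theorem~\ref{thm:A}\,{\rm(i)}, let $\delta\le\min\{r/2,\Rsf^c_\lambda\}$ and let $S$ be a component of $\Sigma\cap\Bsf_\delta(x)$. If $y\in S$, $v\in N_y\Sigma$ and $|v|<\delta$, then
\[
\overline\Bsf_{|v|}(\exp_yv)\cap S=\{y\}.
\]
\end{thmALPH}

For comparison, \cite[Theorem~B]{BGP} treats hypersurfaces in strongly convex slice balls with two-sided curvature bounds, and radii below $r/3\le\frac25\Rsf^c_\lambda$.

The proof in \cite{BGP} follows gradient lines of a distance function on $\Sigma$, using the radial angle technique of Borisenko and Drach (see \cite{BD}). We apply the same kind of differential inequality along geodesics of $\Sigma$, with the origin on $\Sigma$. The outcome, Proposition~\ref{prop:angle}, is a smooth version of the arc--chord and base angle estimates of Alexander and Bishop \cite{AB96}, who used them to bound the intrinsic injectivity radius of subspaces of $\mathrm{CAT}(c)$ spaces \cite{AB06}. See \cite{Ho} for related Euclidean estimates and \cite{GS} for recent refinements. Deducing uniqueness of foot points from such an angle bound goes back, in Euclidean space, to Federer \cite[Theorem~4.18]{Fe}.

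Two further steps are needed to reach the optimal bounds. First, the relevant radii $r$ go up to $\pi/\sqrt c$, so $\Bsf_r(x)$ need not be convex or $\mathrm{CAT}(c)$, and nothing is known outside it. Lemma~\ref{lem:fan} provides a substitute for convexity, in the spirit of the local injectivity radius estimates of Mei and Xu (see \cite{Xu}). Second, we determine how far the normal geodesics can move away from $x$ (Proposition~\ref{prop:confine}).

\medskip\noindent
\emph{Notation and conventions}: We write $\dist_p=\dist(p,\cdot)$, and $\inj(x)$ is the supremum of the radii of balls about $0\in T_xM$ on which $\exp_x$ is defined and a diffeomorphism onto its image. We use the norm $|\II|=\max_{|X|=1}|\II(X,X)|$, which bounds the Weingarten map $W_\nu$ of every unit normal $\nu$. The function $\sn_c$ solves $f''+cf=0$, $f(0)=0$, $f'(0)=1$, and $\ct_c=\cs_c/\sn_c$. We have $\md_c'=\sn_c$ and
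\begin{equation}\label{eq:trig}
\cs_c=1-c\md_c,\qquad\sn_c^2=2\md_c-c\md_c^2,\qquad\frac{\sn_c(t)}{\md_c(t)}=\ct_c(t/2).
\end{equation}
Put $\pi_c=\pi/\sqrt c$ for $c>0$ and $\pi_c=\infty$ otherwise, so that
\[
\Rsf=\Rsf^c_\lambda=\sup\{t\in(0,\pi_c/2)\mid\ct_c(t)>\lambda\}.
\]
By \eqref{eq:trig}, $u=\md_c(d)$ satisfies
\begin{equation}\label{eq:pos}
2u-(c+\lambda^2)u^2=\sn_c^2(d)-\lambda^2\md_c^2(d)>0\qquad\text{for }0<d<2\Rsf.
\end{equation}
Hence $\Lsf$ is well defined, continuous and increasing, with values less than $\pi_{c+\lambda^2}$.

\section{Convexity in a normal ball}\label{sec:convex}

In this section we assume that $r\le\min\{\inj(x),\pi_c\}$ and that $\sec\le c$ on $\Bsf=\Bsf_r(x)$. We write $\Bsf_t=\Bsf_t(x)$. The balls $\overline\Bsf_t$, $t<r$, are compact, and every geodesic that starts at $x$ and stays in $\Bsf$ is a minimising radial segment.

We use Hessian comparison \cite[Chapter~11]{Lee} in the following form. Let $w\in T_pM$ with $|w|<\pi_c$ and $\exp_p([0,1]w)\subseteq\Bsf$. Then $\exp_p$ is a local diffeomorphism at $w$. In the pulled-back metric, again denoted by $g$, the function $u=\md_c(|\cdot|)$ satisfies
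\begin{equation}\label{eq:hess}
|\grad u|=\sn_c(|w|),\qquad\Hess u\ge(1-cu)\,g\qquad\text{at }w.
\end{equation}
In particular, this applies to $\md_c(\dist_x)$ on $\Bsf$. Moreover, if a function of one variable satisfies $u''\ge1-cu$, then variation of constants gives
\begin{equation}\label{eq:sturm}
u(t_0+t)\ge u(t_0)\cs_c(t)+u'(t_0)\sn_c(t)+\md_c(t)\qquad\text{for }|t|\le\pi_c.
\end{equation}

The first lemma is well known, cf.\ \cite{Go}.

\begin{lemma}\label{lem:exhaust}
Let $F$ be a smooth function with positive definite Hessian on a connected Riemannian manifold $N$, such that $\{F\le F(p)\}$ is compact for each $p\in N$. Then any two points of $N$ are joined by a geodesic, and $F$ has exactly one critical point.
\end{lemma}

\begin{proof}
A path between two given points lies in a compact sublevel set $K$. Choose a shortest path between them within $K$. Nearby points of $K$ are joined by a minimising geodesic of $N$, which lies in $K$ because $F$ is convex. So the shortest path is a geodesic. The function $F$ attains its minimum, and two distinct critical points would contradict its strict convexity along a geodesic joining them.
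\end{proof}

Although $\Bsf$ need not be convex, short geodesics starting near its centre behave as if it were.

\begin{lemma}\label{lem:bulge}
Let $\sigma:[0,b]\to\Bsf$ be a unit speed geodesic with $b\le\pi_c/2$ and $\dist_x(\sigma(0))<\pi_c/2$. Then $\dist_x\circ\sigma$ attains its maximum at an endpoint.
\end{lemma}

\begin{proof}
Suppose that $u=\md_c(\dist_x\circ\sigma)$ has an interior maximum at $t_0$. Then $u'(t_0)=0$ and $0\ge u''(t_0)\ge1-cu(t_0)$, so $c>0$ and $u(t_0)\ge1/c$. Since $\cs_c(t_0)\ge0$, \eqref{eq:sturm} yields
\[
u(0)\ge\cs_c(t_0)/c+\md_c(t_0)=1/c=\md_c(\pi_c/2),
\]
a contradiction.
\end{proof}

We now fix $0<\delta\le\min\{r,\pi_c/2\}$. The next lemma is the classical description of a regular geodesic ball, cf.\ \cite{Ke}.

\begin{lemma}\label{lem:chord}
Any $z,y\in\Bsf_\delta$ are joined by exactly one geodesic $[0,1]\to\Bsf_\delta$, called their \emph{chord}. Its length $\ch_z(y)$ is less than $2\delta$. The function $u_z=\md_c(\ch_z)$ is smooth on $\Bsf_\delta$, with $|\grad u_z|=\sn_c(\ch_z)$ and $\Hess u_z\ge(1-cu_z)g$.
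\end{lemma}

\begin{proof}
Let $\sigma$ be a unit speed geodesic in $\overline\Bsf_t$, $t<\delta$, and $u=\md_c(\dist_x\circ\sigma)$. If $c>0$, then $\sigma$ has length less than $\pi_c$. Otherwise \eqref{eq:sturm} would give $u(0)+u(\pi_c)\ge2/c$, whereas $u<1/c$. If $c\le0$, then $u''\ge1$ and $|u'|\le\sn_c(t)$, so the length is at most $2\sn_c(t)$.

Thus $\exp_z$ is a local diffeomorphism from the open star-shaped set
\[
V=\{w\in T_zM\mid\exp_z([0,1]w)\subseteq\Bsf_\delta\}
\]
to $\Bsf_\delta$. It is proper. Indeed, $\md_c(\dist_x)$ is convex on $\Bsf_\delta$, so a geodesic in $\Bsf_\delta$ with endpoints in $\overline\Bsf_t$ stays in this compact ball and has bounded length. Hence $\exp_z|V$ is a covering of the simply connected set $\Bsf_\delta$, and so a diffeomorphism. By the Gauss lemma, $\ch_z$ has unit gradient away from $z$, which gives $\ch_z(y)\le\dist_x(z)+\dist_x(y)<2\delta$. The rest follows from \eqref{eq:hess}.
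\end{proof}

\begin{lemma}\label{lem:fan}
For $o\in\Bsf$, equip the open set
\[
\Omega=\{w\in T_oM\mid|w|<\delta,\ \exp_o([0,1]w)\subseteq\Bsf,\ \exp_ow\in\Bsf_\delta\}
\]
with the metric $\exp_o^*g$. Then any two points of $\Omega$ are joined by a geodesic in $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:hess}, the functions $u_1(w)=\md_c(|w|)$ and $u_2(w)=\md_c(\dist_x(\exp_ow))$ have positive definite Hessians on $\Omega$. They take values in $[0,\mu)$, where $\mu=\md_c(\delta)$. Hence
\[
F=-\log(\mu-u_1)-\log(\mu-u_2)
\]
has positive definite Hessian too. On a sublevel set of $F$ we have $|w|\le t$ and $\dist_x(\exp_ow)\le t$ for some $t<\delta$. By Lemma~\ref{lem:bulge}, applied to the reversed geodesics, all the segments $\exp_o([0,1]w)$ then lie in the compact ball about $x$ of radius $\max\{t,\dist_x(o)\}<r$. So the sublevel sets of $F$ are compact, and each component of $\Omega$ contains a critical point of $F$.

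Let $w$ be a critical point, $y=\exp_ow$, $a=\dist_x(y)$ and $b=|w|$. Then
\[
\frac{\grad u_1}{\mu-u_1}=-\frac{\grad u_2}{\mu-u_2}\qquad\text{at }w.
\]
Since $\sn_c/(\mu-\md_c)$ is strictly increasing on $[0,\delta)$, taking norms shows that $a=b$. If $a=b=0$, then $o=x$ and $w=0$. Otherwise the geodesics from $x$ to $y$ and from $y$ to $o$ join smoothly at $y$. They form a geodesic in $\Bsf$ from $x$ to $o$, which must be the radial segment. In either case, $w$ is the initial vector of the half of this segment that runs from $o$ to its midpoint. Thus $F$ has at most one critical point. So $\Omega$ has at most one component, and Lemma~\ref{lem:exhaust} applies.
\end{proof}

\section{Radial angle comparison and a local ball rolling theorem}\label{sec:rolling}

We keep the assumptions of Section~\ref{sec:convex}. In addition, let $\Sigma\ni x$ be an embedded submanifold such that $\Sigma\cap\Bsf$ is closed in $\Bsf$ and satisfies $|\II|\le\lambda$. We fix $0<\delta\le\min\{r,\Rsf\}$ and call the components of $\Sigma\cap\Bsf_\delta$ \emph{sheets}.

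\begin{lemma}\label{lem:sheet}
Any two points of a sheet are joined by a geodesic of $\Sigma$ within that sheet. Moreover, $\Sigma\cap\Bsf_\delta$ is connected if and only if $\ell(x)\ge\delta$.
\end{lemma}

\begin{proof}
Let $F=\md_c(\dist_x)$. For a unit vector $X$ tangent to $\Sigma\cap\Bsf_\delta$,
\[
\Hess^\Sigma F(X,X)=\Hess F(X,X)+\langle\grad F,\II(X,X)\rangle\ge\cs_c(\dist_x)-\lambda\sn_c(\dist_x)>0.
\]
As $\Sigma\cap\Bsf$ is closed in $\Bsf$, Lemma~\ref{lem:exhaust} applies to $F$ on each sheet. This proves the first claim and shows that each sheet contains exactly one critical point of $F|\Sigma$. The critical points are $x$ and the endpoints of the nonconstant geodesics from $x$ of length less than $\delta$ that end on $\Sigma$ perpendicularly. The second claim follows.
\end{proof}

\begin{proposition}[Radial angle comparison]\label{prop:angle}
Let $\alpha:[0,T]\to\Bsf_\delta$, $T>0$, be a unit speed curve of geodesic curvature at most $\lambda$ from $z$ to $y$, and let $d=\ch_z(y)$. Then $d>0$, and the angle $\phi$ at $y$ between $\alpha$ and the chord satisfies
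\[
\sin\phi\le\lambda\,\frac{\md_c(d)}{\sn_c(d)}.
\]
Moreover, $T\le\Lsf(d)$.
\end{proposition}

\begin{proof}
Let $u=u_z\circ\alpha$, and let $\eta\ge0$ be the norm of the component of $\grad u_z$ orthogonal to $\dot\alpha$. By Lemma~\ref{lem:chord} and \eqref{eq:trig},
\[
\eta^2=2u-cu^2-(u')^2,\qquad u''\ge1-cu-\lambda\eta.
\]
We have $u(0)=u'(0)=\eta(0)=0$ and $u''(0)\ge1$. Let $T_1\in(0,T]$ be maximal such that $u'>0$ on $(0,T_1)$. On this interval,
\[
(\eta^2)'=2u'(1-cu-u'')\le2\lambda u'\eta,
\]
so $(\sqrt{\eta^2+\varepsilon})'\le\lambda u'$ for every $\varepsilon>0$. Integrating and letting $\varepsilon\to0$, we get
\begin{equation}\label{eq:eta}
\eta\le\lambda u,\qquad(u')^2\ge2u-(c+\lambda^2)u^2\qquad\text{on }[0,T_1].
\end{equation}
Since $0<\ch_z(\alpha(T_1))<2\delta\le2\Rsf$, \eqref{eq:pos} shows that $u'(T_1)>0$. Hence $T_1=T$ and $d>0$. As $\eta(T)=\sn_c(d)\sin\phi$, the first inequality in \eqref{eq:eta} is the angle bound. Finally, put $\theta=\Lsf(\ch_z\circ\alpha)$, so that $u=\md_{c+\lambda^2}(\theta)$. By \eqref{eq:trig}, the second inequality in \eqref{eq:eta} says that $\theta'\ge1$ on $(0,T]$. Thus $T\le\theta(T)=\Lsf(d)$.
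\end{proof}

We can now prove the rolling theorem, in a form that only involves geodesics inside $\Bsf$.

\begin{theorem}\label{thm:rolling}
Let $y$ and $z$ lie in the same sheet. Let $\gamma$ be a geodesic in $\Bsf$ of length $b<\delta$ from a point $o$ to $y$ which ends perpendicularly to $\Sigma$. Let $\sigma\ne\gamma$ be a geodesic in $\Bsf$ of length $b'<\delta$ from $o$ to $z$, both being parametrised on $[0,1]$. Then $d=\ch_y(z)>0$ and
\[
\md_c(b')\ge\md_c(b)+\big(\cs_c(b)-\lambda\sn_c(b)\big)\md_c(d).
\]
In particular, $b'>b$.
\end{theorem}

\begin{proof}
The vectors $\dot\gamma(0)$ and $\dot\sigma(0)$ are distinct points of the set $\Omega$ of Lemma~\ref{lem:fan}. Join them by a unit speed geodesic $\beta$ in $\Omega$. Then $\exp_o\circ\beta$ is a nonconstant geodesic in $\Bsf_\delta$ from $y$ to $z$. By Lemma~\ref{lem:chord} it is their chord, and its length is $d\in(0,\pi_c)$. Let $e\in T_yM$ be its initial vector, and write $\dot\gamma(1)=b\nu$ with a unit normal $\nu$.

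By Lemma~\ref{lem:sheet}, there is a geodesic of $\Sigma$ from $z$ to $y$ within the sheet. It has curvature at most $\lambda$ in $M$ and is orthogonal to $\nu$ at $y$. So Proposition~\ref{prop:angle} gives
\[
|\langle e,\nu\rangle|\le\lambda\md_c(d)/\sn_c(d).
\]
The function $u=\md_c(|\beta|)$ satisfies $u''\ge1-cu$, $u(0)=\md_c(b)$ and $u'(0)=\sn_c(b)\langle e,\nu\rangle$. By \eqref{eq:sturm},
\[
\md_c(b')=u(d)\ge\md_c(b)\cs_c(d)-\lambda\sn_c(b)\md_c(d)+\md_c(d).
\]
This is the asserted inequality, because $\cs_c=1-c\md_c$. The coefficient of $\md_c(d)$ in it is positive since $b<\Rsf$.
\end{proof}

\begin{corollary}\label{cor:diffeo}
Let $S$ be a sheet. Then $\exp$ maps
\[
\{(y,v)\in N\Sigma\mid y\in S,\ |v|<\delta,\ \exp_y([0,1]v)\subseteq\Bsf\}
\]
diffeomorphically onto an open subset of $M$.
\end{corollary}

\begin{proof}
If two distinct elements had the same image, then by Theorem~\ref{thm:rolling} each of the two normal geodesics would be strictly longer than the other. So $\exp$ is injective.

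Regularity is Warner's focal point estimate \cite{Wa}, whose proof we recall. Suppose that $(y,b\nu)$ is a critical point, with $|\nu|=1$ and $b>0$. Then there is a nonzero Jacobi field $Y$ along $t\mapsto\exp_y(t\nu)$ with $Y(b)=0$, $Y(0)\in T_y\Sigma$ and $Y'(0)+W_\nu Y(0)\in N_y\Sigma$. It is orthogonal to the geodesic. Hessian comparison from the point $\exp_y(b\nu)$ gives $Y(0)\ne0$ and
\[
\ct_c(b)|Y(0)|^2\le-\langle Y'(0),Y(0)\rangle=\langle W_\nu Y(0),Y(0)\rangle\le\lambda|Y(0)|^2.
\]
This contradicts $b<\Rsf$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
We may decrease $r$ to $2\delta\le\pi_c$. Closed balls of radius less than $\delta$ about points of $\Bsf_\delta$ are compact subsets of $\Bsf$. Hence $o=\exp_yv$ is defined, and the normal geodesic from $y$ to $o$ lies in $\Bsf$. For the same reason, any $z\in S$ with $\dist(o,z)\le|v|$ is joined to $o$ by a minimising geodesic in $\Bsf$. By Theorem~\ref{thm:rolling} the two geodesics coincide, so $z=y$.
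\end{proof}

\section{The normal injectivity radius}\label{sec:ninj}

In view of Corollary~\ref{cor:diffeo}, it remains to decide how long normal geodesics stay in $\Bsf$. Without a lower curvature bound we use the triangle inequality. With one, we compare with a half-plane of curvature $-c$. For $c\ge0$ put
\[
J=\cs_{-c}+\lambda\sn_{-c},\qquad q(\delta)=J(\delta)\md_{\lambda^2-c}(\Lsf(\delta)),
\]
so that \eqref{eq:E} reads $\md_{-c}(\Esf(\delta))=\md_{-c}(\delta)+q(\delta)$.

\begin{lemma}\label{lem:E}
Let $c\ge0$. The function $\Esf$ is continuous and strictly increasing on $(0,\Rsf)$, and there
\[
\delta<\Esf(\delta)<2\delta,\qquad\lambda q(\delta)<\sn_{-c}(\delta).
\]
In particular, $\min\{r/2,\Rsf\}\le\Dsf^c_\lambda(r)\le\min\{r,\Rsf\}$.
\end{lemma}

\begin{proof}
Since $\Lsf<\pi_{\lambda^2+c}\le\pi_{\lambda^2-c}$, the function $q$ is continuous, positive and increasing. This gives the first statement and $\Esf(\delta)>\delta$. For $c=0$ we have $q(\delta)=(1+\lambda\delta)\delta^2/2$ and $\lambda\delta<1$, and both remaining inequalities follow.

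For $c>0$ we rescale to $c=1$, so that $\delta<\Rsf\le\pi/2$ and $\lambda=\cot\Rsf<\cot\delta$. Put $k=1+\lambda^2=1/\sin^2\Rsf$ and $h=\Lsf(\delta)/2$. Then $\sn_k(h)=\sin(\delta/2)$ by \eqref{eq:L}, whence
\[
\sin(\sqrt k\,h)=\frac{\sin(\delta/2)}{\sin\Rsf}\le\frac1{2\cos(\Rsf/2)}\le\frac1{\sqrt2}.
\]
As $\sqrt k\,h<\pi/2$, we get $\sqrt k\,h\le\pi/4$. Therefore $h\le\frac{\pi}{2\sqrt2}\sn_k(h)$, and so $h^2\le\pi^2\delta^2/32$. Euler's product formula for the sine now yields
\[
\frac{\sn_{k-2}(h)}{\sn_k(h)}=\prod_{j\ge1}\Big(1+\frac{2h^2}{j^2\pi^2-kh^2}\Big)\le\exp\Big(\frac{32h^2}{15\pi^2}\sum_{j\ge1}\frac1{j^2}\Big)\le e^{\pi^2\delta^2/90}\le e^{\delta^2/8}.
\]
Hence $\md_{\lambda^2-1}(\Lsf(\delta))=2\sn_{k-2}^2(h)\le\frac12\delta^2e^{\delta^2/4}$. From $\delta\cot\delta\le1-\delta^2/3$ and $\delta\coth\delta\le1+\delta^2/3$ we obtain
\[
J(\delta)\le(\coth\delta+\cot\delta)\sinh\delta\le\frac{2\sinh\delta}{\delta}.
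\]
Altogether, $q(\delta)\le\delta e^{\delta^2/4}\sinh\delta$. It follows that
\[
\lambda q(\delta)\le(1-\delta^2/3)\,e^{\delta^2/4}\sinh\delta<\sinh\delta
\]
and, since $\delta\le2$, that
\[
q(\delta)\le\delta e^{\delta/2}\sinh\delta\le\delta\sinh\tfrac{3\delta}2<2\sinh\tfrac\delta2\sinh\tfrac{3\delta}2=\cosh2\delta-\cosh\delta.
\]
The last estimate means that $\Esf(\delta)<2\delta$.
\end{proof}

The inequality $\lambda q<\sn_{-c}$ has a geometric meaning: the segment defining $\Esf(\delta)$ stays on the outer side of the arc. This is what makes Theorem~\ref{thm:A}\,(ii) sharp.

\begin{lemma}\label{lem:model}
Let $c\ge0$ and $0<\delta<\Rsf$. In the half-plane $[0,\infty)\times\R$ with the metric $G=\dd t^2+J(t)^2\dd\tau^2$, there is a geodesic of length $\Esf(\delta)$ from $(0,0)$ to $(\delta,\Lsf(\delta))$ along which $\dot t>0$ and $\dot\tau>0$.
\end{lemma}

\begin{proof}
Write $L=\Lsf(\delta)$. Let $\alpha:\R\to\MM^2(-c)$ be a unit speed curve with unit normal $\nu$ such that $\nabla_\tau\dot\alpha=-\lambda\nu$ and $\nabla_\tau\nu=\lambda\dot\alpha$. Then $\Psi(t,\tau)=\exp_{\alpha(\tau)}(t\nu(\tau))$ is a local isometry from the half-plane to $\MM^2(-c)$.

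Let $o=\Psi(\delta,L)$ and $f=\md_{-c}(\dist_o)$, so that $\Hess f=(1+cf)g$. The functions $u=f\circ\alpha-\md_{-c}(\delta)$ and $\eta=-\langle\grad f,\nu\rangle$ satisfy
\[
u''=\cs_{-c}(\delta)+cu+\lambda\eta,\qquad\eta'=-\lambda u',
\]
with $u(L)=u'(L)=0$ and $\eta(L)=\sn_{-c}(\delta)$. Solving this system gives
\[
u(\tau)=J(\delta)\md_{\lambda^2-c}(L-\tau),\qquad\eta=\sn_{-c}(\delta)-\lambda u.
\]
Hence $\dist(\alpha(0),o)=\Esf(\delta)$, and $\eta>0$ on $[0,L]$ by Lemma~\ref{lem:E}.

Thus, for $\tau\in[0,L]$, the initial vector of the segment from $\alpha(\tau)$ to $o$ has positive $\nu$-component. The $G$-geodesic from $(0,\tau)$ with the corresponding initial vector satisfies $\ddot t=JJ'\dot\tau^2\ge0$. So it has $\dot t>0$, remains in the half-plane, and lifts the whole segment. The endpoint of this lift depends continuously on $\tau$ and lies in the discrete set $\Psi^{-1}(o)$. It equals $(\delta,L)$ for $\tau=L$, and therefore also for $\tau=0$. Finally, $J^2\dot\tau$ is constant by Clairaut's relation, so $\dot\tau>0$ along the lift starting at $(0,0)$.
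\end{proof}

We will use the Riccati comparison theorem \cite{EH}: if self-adjoint operators satisfy $A_j'+A_j^2+\mathcal R_j=0$ with $\mathcal R_1\ge\mathcal R_2$ and $A_1(0)\le A_2(0)$, then in forward time $A_2$ exists as long as $A_1$ does, and $A_1\le A_2$.

\begin{proposition}\label{prop:confine}
In the setting of Section~\ref{sec:rolling}, assume that $|\sec|\le c$ on $\Bsf$, $\delta<\Rsf$ and $\Esf(\delta)<r$. Let $y$ lie in the sheet through $x$, and let $\nu$ be a unit normal at $y$. Then $\exp_y(t\nu)$ is defined and lies in $\overline\Bsf_{\Esf(\delta)}$ for all $t\in[0,\delta]$.
\end{proposition}

\begin{proof}
For $y=x$ this is clear. Otherwise let $\alpha:[0,T]\to\Sigma\cap\Bsf_\delta$ be a unit speed geodesic of $\Sigma$ from $x$ to $y$. By Proposition~\ref{prop:angle}, $T\le L\coloneqq\Lsf(\delta)$. Extend $\nu$ along $\alpha$ to a field that is parallel for the normal connection. Let $I$ be the set of $b\in[0,\delta]$ such that
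\[
\Phi(t,\tau)=\exp_{\alpha(\tau)}(t\nu(\tau))
\]
is defined on $[0,b]\times[0,T]$ and takes values in $\Bsf$ there. It is a relatively open interval containing $0$.

Let $b\in I$. For fixed $\tau$, the field $Y=\partial_\tau\Phi$ is a Jacobi field orthogonal to $\partial_t\Phi$, with $Y(0)=\dot\alpha$ and $Y'(0)=-W_\nu\dot\alpha$. Let $\mathcal R$ be the Jacobi operator on the orthogonal complement of $\partial_t\Phi$, so that $-c\le\mathcal R\le c$. Let $A$ solve $A'+A^2+\mathcal R=0$, where $A(0)$ equals $-W_\nu$ on $T\Sigma$ and $0$ on $N\Sigma\cap\nu^\perp$. Then $-\lambda\le A(0)\le\lambda$. Comparison with the scalar solution $-\ct_c(\Rsf-t)$ shows that $A$ exists on $[0,b]$; if $c=\lambda=0$, one compares with $0$ instead. Comparison with the scalar solution $J'/J$ gives $A\le J'/J$. Since $Y'=AY$, we get $|Y|\le J$, that is, $\Phi^*g\le G$.

As $J$ is nondecreasing, for $(t_1,\tau_1)\in[0,b]\times[0,T]$ the map
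\[
\big([0,\delta]\times[0,L],G\big)\to M,\qquad(t,\tau)\mapsto\Phi(t_1t/\delta,\tau_1\tau/L)
\]
does not increase lengths. Applying it to the geodesic of Lemma~\ref{lem:model}, we find $\dist(x,\Phi(t_1,\tau_1))\le\Esf(\delta)$. Since $\overline\Bsf_{\Esf(\delta)}$ is a compact subset of $\Bsf$, the interval $I$ is also closed. Hence $I=[0,\delta]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\delta>0$ be less than the asserted bound. Then $\delta<\ell(x)$ and $\delta<\Rsf$. Moreover, $2\delta<r$ in case (i) and $\Esf(\delta)<r$ in case (ii). Since $2\delta<\pi_c$, and $\Esf(\delta)<2\delta$ in case (ii), these inequalities persist if $r$ is replaced by $\min\{r,\pi_c\}$. We are then in the setting of Section~\ref{sec:rolling}.

By Lemma~\ref{lem:sheet}, $\Sigma\cap\Bsf_\delta$ is a single sheet. For $(y,v)\in U_\delta(x)$, the geodesic $\exp_y([0,1]v)$ is defined and lies in $\Bsf$. This follows from the triangle inequality in case (i) and from Proposition~\ref{prop:confine} in case (ii). By Corollary~\ref{cor:diffeo}, $\ninj^\Sigma(x)\ge\delta$.

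If $\Sigma\cap\Bsf_t(x)$ is connected for all $t\le r$, then $\ell(x)\ge\min\{r,\Rsf\}$ by Lemma~\ref{lem:sheet}. So $\ell(x)$ does not affect either minimum.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
By Theorem~\ref{thm:A}\,(ii) and Lemma~\ref{lem:E}, it suffices to check that $\Sigma\cap\Bsf_s(x)$ is closed in $\Bsf_s(x)$. Let $C_1$ and $C_2$ be the closures in $\Bsf_s(x)$ of the two components of $\Bsf_s(x)\setminus\Sigma$. They cover the connected set $\Bsf_s(x)$, so $C_1\cap C_2\ne\emptyset$. Components are relatively closed, so $C_1\cap C_2\subseteq\Sigma$. This intersection is closed, and slice charts show that it is open in $\Sigma$. Hence it equals the connected set $\Sigma\cap\Bsf_s(x)$.
\end{proof}

\section{Optimality of the estimates}\label{sec:optimal}

Fix $r$, $c$ and $\lambda$. We give three families of examples, in which $M$ is complete and $\Sigma\cap\Bsf_t(x)$ is connected for all $t\le r$. When $c\ge0$, it is enough to construct a curve $\Sigma$ in a surface $M$. Indeed, passing to
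\[
\Sigma\times\R^{m-1}\times\{0\}\subseteq M\times\R^{n-2}
\]
preserves all hypotheses and does not increase the normal injectivity radius.

\begin{example}[Focal points]\label{ex:focal}
Let $\Rsf<\infty$. If $c\le0$, a round $m$-sphere of radius $\Rsf$ in $\MM^n(c)$ has $|\II|=\lambda$ and $\ninj^\Sigma\le\Rsf$.

If $c>0$, let $M$ be $\R^2$ with the metric $\dd\rho^2+f(\rho)^2\dd\theta^2$, where $f''=-Kf$, $f(0)=0$ and $f'(0)=1$. Here $K$ is smooth with $|K|\le c$, and equals $c$ on $[0,\pi_c/2]$ and $-c$ on $[\pi_c/2+\varepsilon,\infty)$. For small $\varepsilon$, the quotient $f'/f$ is close to $0$ at $\pi_c/2+\varepsilon$, so $f>0$ on $(0,\infty)$. Thus the origin $x$ has $\inj(x)=\infty$.

Let $\alpha:(-r-1,r+1)\to M$ be a unit speed curve with $\alpha(0)=x$ and geodesic curvature $\lambda\chi(\tau/\varepsilon')$, where $\chi:\R\to[0,1]$ is smooth with compact support and $\chi(0)=1$. As $\varepsilon'\to0$, it converges in $C^1$ to a line through $x$. So for small $\varepsilon'$ its image $\Sigma$ is embedded, and $\dist_x$ increases strictly along both halves to values above $r$. One of the normal geodesics at $x$ has a focal point at distance $\Rsf\le\pi_c/2$. Hence again $\ninj^\Sigma(x)\le\Rsf$.
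\end{example}

\begin{example}[Space forms]\label{ex:form}
Let $\kappa\le0$, and let $P\subseteq\MM^n(\kappa)$ be a totally geodesic $m$-plane through a point $p$. Choose $y\in P$ with $\dist(p,y)=\delta_\kappa$, and let $o$ be the tip of a normal segment of length $\delta_\kappa$ at $y$. Here $\delta_\kappa$ is determined by $\dist(p,o)=r$, that is,
\[
\cosh^2(\sqrt{-\kappa}\,\delta_\kappa)=\cosh(\sqrt{-\kappa}\,r)\quad\text{for }\kappa<0,\qquad\delta_0=r/\sqrt2.
\]
Let $M$ be the quotient of $\MM^n(\kappa)$ by the translation of length $2r$ along the line through $p$ and $o$. Let $x$ and $\Sigma$ be the images of $p$ and $P\cap\Bsf_r(p)$. Then $\inj(x)=r$ and $\II=0$.

The point reflection in $p$ preserves $P$ and sends $o$ to a point with the same image in $M$. So two distinct normal geodesics of length $\delta_\kappa$, with feet at distance $\delta_\kappa$ from $x$, have a common endpoint. Thus $\ninj^\Sigma(x)\le\delta_\kappa$. Note that $\delta_\kappa\to r/2$ as $\kappa\to-\infty$.
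\end{example}

\begin{example}[A cap with a funnel]\label{ex:cap}
Let $c\ge0$ and $\lambda>0$, and assume that $\Dsf=\Dsf^c_\lambda(r)<\Rsf$. Then $\Esf(\Dsf)=r$. Fix $\delta$ with $\Dsf<\delta<\min\{r,\Rsf\}$, so that $r<\Esf(\delta)<\pi_c$ by Lemma~\ref{lem:E}.

Choose a smooth function $K_\varepsilon:\R\to[-c,c]$ which equals $c$ on $(-\infty,0]$ and $-c$ on $[\varepsilon,\infty)$. Let $J_\varepsilon''=-K_\varepsilon J_\varepsilon$ with $J_\varepsilon(0)=1$ and $J_\varepsilon'(0)=\lambda$. On $[-\Rsf,0]$ we have $J_\varepsilon(t)=\sn_c(\Rsf+t)/\sn_c(\Rsf)$, and for small $\varepsilon$ we have $J'_\varepsilon>0$ on $[-\Rsf,\infty)$. Therefore
\[
g_\varepsilon=\dd t^2+J_\varepsilon(t)^2\dd\tau^2,\qquad t>-\Rsf,\quad\tau\in\R/2\pi\sn_c(\Rsf)\mathbb Z,
\]
extends to a complete metric on $\R^2$ with curvature in $[-c,c]$. The cap $C=\{t\le0\}$ is a disc of radius $\Rsf$ in $\MM^2(c)$. We take $\Sigma=\partial C$, which has curvature $\lambda$, and $x=(0,0)$.

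The function $F=\int_{-\Rsf}^tJ_\varepsilon$ has Hessian $J_\varepsilon'g_\varepsilon>0$. So there are no closed geodesics, and geodesics with endpoints in $C$ stay in $C$. In particular, distances between points of $\Sigma$ are those in $\MM^2(c)$. Hence all sets $\Sigma\cap\Bsf_t(x)$ are connected, and $\dist(x,(0,\Lsf(\delta)))=\delta$.

We claim that $\inj(x)\ge\pi_c$. Recall Klingenberg's lemma \cite[Lemma~5.6]{CE}: if a nearest cut point of $p$ is not conjugate to $p$ along a minimising geodesic, then exactly two minimising geodesics lead from $p$ to it, and they join smoothly there. Let $p$ minimise $\inj$ on $C$, and suppose that $\inj(p)<\pi_c$. Then there is a geodesic loop at $p$ of length $2\inj(p)$. Its midpoint $p'$ lies in $C$ and has $\inj(p')\le\inj(p)$. So $p$ is a nearest cut point of $p'$, and the loop is smooth at $p$ as well. This is impossible, and the claim follows.

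The geodesic of Lemma~\ref{lem:model} has a Clairaut constant $\mu\in(0,1)$ when parametrised by arc length. The $g_\varepsilon$-geodesic from $x$ with the same initial vector reaches the point $(\delta,\tau_\varepsilon)$ after length $E_\varepsilon$, where
\[
\tau_\varepsilon=\int_0^\delta\frac{\mu\,\dd t}{J_\varepsilon\sqrt{J_\varepsilon^2-\mu^2}},\qquad E_\varepsilon=\int_0^\delta\frac{J_\varepsilon\,\dd t}{\sqrt{J_\varepsilon^2-\mu^2}}.
\]
As $\varepsilon\to0$, we have $J_\varepsilon\to J$ uniformly on $[0,\delta]$, so $\tau_\varepsilon\to\Lsf(\delta)$ and $E_\varepsilon\to\Esf(\delta)$. For small $\varepsilon$ we get $r<E_\varepsilon<\inj(x)$, and the geodesic is minimising. Hence the normal geodesic $\gamma(t)=(t,\tau_\varepsilon)$ lies outside $\overline\Bsf_r(x)$ at some time $t_0\in(0,\delta)$. Its foot $y=\gamma(0)$ satisfies $\dist(x,y)\to\delta<r$.

Finally, let $\chi\ge0$ be a smooth function that equals $1$ near $\gamma(t_0)$ and is supported in a small disc about this point, disjoint from $\overline\Bsf_r(x)\cup\Sigma$. Replace $g_\varepsilon$ by the complete metric
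\[
\exp\big(-2a\chi\cdot(\tau-\tau_\varepsilon)^2\big)\,g_\varepsilon,\qquad a>0.
\]
Nothing changes in $\Bsf_r(x)$, so the hypotheses of Theorem~\ref{thm:A}\,(ii) hold. The curve $\gamma$ remains a unit speed geodesic, and the curvature along it increases by $2a\chi/J_\varepsilon^2$. For large $a$, Sturm's comparison theorem gives a focal point of $\Sigma$ on $\gamma$ before time $\delta$. Thus
\[
\ninj^\Sigma(x)\le\max\{\delta,\dist(x,y)\}.
\]
The right-hand side is arbitrarily close to $\Dsf$ if $\delta$ is close to $\Dsf$ and $\varepsilon$ is small.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Theorem~\ref{thm:A} gives the lower bounds. In case (i), the upper bound follows from Example~\ref{ex:focal} if $\Rsf\le r/2$, and otherwise from Example~\ref{ex:form} with $\kappa\to-\infty$.

In case (ii), we use Example~\ref{ex:focal} if $\Dsf^c_\lambda(r)=\Rsf$. If $\Dsf^c_\lambda(r)<\Rsf$ and $\lambda>0$, we use Example~\ref{ex:cap}. If $\Dsf^c_\lambda(r)<\Rsf$ and $\lambda=0$, then $\Lsf(\delta)=\delta$, and \eqref{eq:E} shows that $\Dsf^c_0(r)=\delta_{-c}$. So Example~\ref{ex:form} with $\kappa=-c$ applies.
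\end{proof}

\begin{remark}
In Examples~\ref{ex:focal} and~\ref{ex:form} the curvature bounds hold on all of $M$. Thus Theorem~\ref{thm:A}\,(i), and Theorem~\ref{thm:A}\,(ii) for $\lambda=0$, remain optimal if these bounds are imposed globally. Example~\ref{ex:cap} uses that the hypotheses only concern $\Bsf_r(x)$, and we make no such claim about (ii) for $\lambda>0$. Nor do we determine the best bound under an asymmetric pinching $\kappa\le\sec\le c$.
\end{remark}

\end{document}
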